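\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage[a4paper,margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{$\qquad\square$\bigskip}

\theoremheaderfont{\bfseries}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}}
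\numberwithin{equation}{section}

\begin{document}

\title{Entropy Dissipation for L\'evy Processes\\ and H\"ormander's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the solution of a canonical (Marcus) stochastic differential equation inherits a density from the L\'evy process that drives it. For noise with independent coordinates, and for arbitrary additive noise, H\"ormander's bracket condition is shown to suffice if the density of the noise at a small time $t$ is bounded, on a fixed fraction of its mass, by a nonincreasing function $M(t)$ with $\int_0^1\log\log M(t)\,dt<\infty$. Nothing else is required of the L\'evy measure. The bound $\exp\exp(t^{-\gamma})$ is sufficient exactly when $\gamma<1$: for $\gamma=1$ we construct a smooth, uniformly elliptic equation whose noise has densities at all times and whose solution is not absolutely continuous. For nondegenerate additive noise no rate is needed.
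\end{abstract}

\section{Introduction}

H\"ormander's theorem \cite{Ho}, in the probabilistic form given to it by Malliavin \cite{Ma}, says that a diffusion has a density when the brackets of its vector fields span the space. The search for an analogue with jumps goes back to Bismut \cite{Bi}, L\'eandre \cite{Le} and Bichteler, Gravereaux and Jacod \cite{BGJ}, who differentiate with respect to the jump sizes and therefore need a regular L\'evy measure. The calculus of Picard \cite{Pi} and of Ishikawa and Kunita \cite{IK} accepts singular measures, provided that the activity of the small jumps grows like a power. Theorems of H\"ormander type have been obtained, among others, by Takeuchi \cite{Tak}, Cass \cite{Ca}, Kunita \cite{Ku13}, Song and Zhang \cite{SZ} and Hao, Peng and Zhang \cite{HPZ}. They rest on one of these two assumptions or on a Brownian component. For elliptic equations with H\"older coefficients, Debussche and Fournier \cite{DF} and Friesen, Jin and R\"udiger \cite{FJR} use instead a polynomial bound on the gradient of the density of the noise.

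A different line of work moves the jump times. It starts with Carlen and Pardoux \cite{CP}, whose derivative was carried over to general L\'evy processes by Le\'on, Sol\'e, Utzet and Vives \cite{LSUV}; see also Nourdin and Simon \cite{NS}, Kulik \cite{Kul} and Simon \cite{Si}. Here the L\'evy measure may be any infinite one, but the density has to be produced by the drift.

Without help from the drift, the noise must at least have a density itself. Nourdin and Simon \cite{NS} proved that this is also sufficient for elliptic canonical equations in dimension one. They observed that the multidimensional results under H\"ormander conditions ask much more of the noise, and left open what the optimal assumption should be in that setting \cite[Section 3]{NS}. The present paper is devoted to this question. We consider three equations. The first one is the canonical equation
\begin{equation}\label{eq:main}
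X_t=x+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^m\int_0^tV_i(X_s)\diamond dL^i_s
\end{equation}
in $\R^d$, with smooth vector fields, where either the coordinates of the L\'evy process $L$ are independent or $V_1,\dots,V_m$ are constant. Suppose that, for small $t$, the density of $L_t$ (of each coordinate, in the first case) is at most $M(t)$ on a fixed fraction of its mass, where $M$ is nonincreasing and
\begin{equation}\label{eq:loglog}
\int_0^1\log\log M(t)\,dt<\infty .
\end{equation}
Our main result, Theorem \ref{th:main}, states that the parabolic H\"ormander condition at the single point $x$ then implies that $X_t$ has a density for every $t>0$. The L\'evy measure may be asymmetric and purely atomic, and the rate of jumps larger than $r$ may be as low as a power of $\log\log(1/r)$.

The second equation is
\begin{equation}\label{eq:add}
X_t=x+\int_0^tb(X_s)\,ds+L_t ,
\end{equation}
with $b$ smooth and $L$ a L\'evy process in $\R^d$. Here no rate is needed: if $L_t$ has a density for all $t>0$, so has $X_t$ (Theorem \ref{th:add}). For $d=1$ this is known from \cite{NS}, even for a $C^1$ drift and at a fixed time.

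One might then expect (\ref{eq:loglog}) to be superfluous. The third equation,
\begin{equation}\label{eq:counter}
X^1_t=x+Z_t,\qquad X^2_t=\int_0^ta(X^1_{s-})\,dL_s ,
\end{equation}
shows that it is not. In Theorem \ref{th:counter} we find a smooth periodic function $1\le a\le2$ and independent real L\'evy processes $Z$ and $L$, with densities at all times and with $M(t)=\exp\exp(1/t)$, such that $X^2_t$ has no density for small $t$. So the one-dimensional criterion of \cite{NS} fails in the plane, and on the scale $M(t)=\exp\exp(t^{-\gamma})$ H\"ormander's theorem holds if and only if $\gamma<1$.

The proof of the main result uses neither integration by parts nor Fourier analysis. We show that the rate at which the entropy of $X_t$ is dissipated controls the cost of moving $X_t$ randomly along a field $V_i$ without changing its law. By the bracket condition, a bounded number of such moves would spread a concentrated law, so concentration forces fast dissipation. Several ingredients are borrowed. The basic inequality is a form of the one of Kaimanovich and Vershik \cite{KV}. Resampling by conditionally independent copies is a usual device in the entropy theory of sumsets (see Tao \cite{Tao}). The descent through weighted brackets is modelled on the classical proofs of H\"ormander's theorem. The final iteration is analogous to the passage from logarithmic Sobolev inequalities to ultracontractivity in Davies and Simon \cite{DS}, where a double exponential borderline also occurs.

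The results have some limits. They concern existence of the density, which under (\ref{eq:loglog}) need not be bounded. We do not treat dependent coordinates acting through nonconstant fields. Nor do we decide what happens between (\ref{eq:loglog}) and $\log\log M(t)=1/t$.

Section 2 fixes the hypotheses and reduces the problem to the torus. Section 3 introduces the dissipation functional and derives from it a criterion of absolute continuity. Section 4 verifies the geometric assumption of that criterion, and Section 5 deals with equations (\ref{eq:main}), (\ref{eq:add}) and (\ref{eq:counter}).

\section{Preliminaries}

Let $L$ be a L\'evy process in $\R^m$ with L\'evy measure $\nu$ (see Sato \cite{Sa}), and let $V_0,\dots,V_m$ be $C^\infty$ vector fields on $\R^d$ or on $\T^d=\R^d/\Z^d$. We write $\lambda$ for the Lebesgue measure, $e^{sV}$ for the flow of a field $V$, $[V,W]=DW\,V-DV\,W$, and $g^*W=(Dg)^{-1}\,W\circ g$ for a diffeomorphism $g$. The letters $c,C$ denote positive constants that may change from line to line.

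In (\ref{eq:main}) the continuous part of $L$ is integrated in the Stratonovich sense, and a jump $z$ of $L$ sends a point $y$ to $\exp(\sum_iz_iV_i)y$. We always assume that the solution does not explode, whatever the initial point, and we denote its transition function by $P_t$. The following facts are standard; see Kurtz, Pardoux and Protter \cite{KPP} and Kunita \cite{Ku19}.

\begin{enumerate}
\item[(F1)] If the fields and all their derivatives are bounded, then $X_t=\Phi_t(x)$, where the $\Phi_t$ are smooth diffeomorphisms, $t\mapsto\Phi_t$ is c\`adl\`ag for the local $C^\infty$ topology, and $\Phi_t\circ\Phi_s^{-1}$ is independent of $\Phi_s$ for $s<t$. Canonical integrals obey the ordinary chain rule.
\item[(F2)] On $\T^d$, if $L$ has bounded jumps and $X_0$ is independent of $L$ with a smooth positive density $u$, then $X_t$ has the positive density $u_t=\E[(u\circ\Phi_t^{-1})\,|\det D\Phi_t^{-1}|]$. It is smooth in space and $C^1$ in time, and $\partial_tu_t=\cA^*u_t$, where $\cA$ is the generator of $X$.
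\end{enumerate}

Let $\cW$ be the smallest family of brackets that contains $V_1,\dots,V_m$ and is stable under $W\mapsto[V_i,W]$, $0\le i\le m$. Our hypotheses on the equation are the following.

\begin{enumerate}
\item[(S)] The set $\{1,\dots,m\}$ is divided into blocks $B$ such that the processes $L^B=(L^i)_{i\in B}$ are independent. If a block has more than one element, its vector fields are constant.
\item[(H)] The vectors $W(x)$, $W\in\cW$, span $\R^d$.
\end{enumerate}

\begin{definition}\label{def:bound}
Let $L$ be a L\'evy process in $\R^k$, and let $p_t$ be the density of the absolutely continuous part of the law of $L_t$. A function $M:(0,1]\to[e,\infty)$ is a \emph{bound} for $L$ if there is $\kappa>0$ such that
$$\int_{\R^k}\min\{p_t(z),M(t)\}\,dz\ge\kappa\qquad\text{for all sufficiently small }t>0 .$$
We say that $L$ satisfies the \emph{log-log condition} if it has a nonincreasing bound for which (\ref{eq:loglog}) holds.
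\end{definition}

\begin{remarks}\label{re:bound}
\begin{enumerate}
\item The process $L$ has a bound if and only if $L_t$ has a density for every $t>0$. Indeed, given a bound, the singular part of the law of $L_t$ has mass at most $(1-\kappa)^n$ for all large $n$. The converse follows by monotone convergence.

\item A function larger than a bound is a bound. So we may, and shall, use the same bound for all blocks and assume $M(t)\ge1/t$.

\item Suppose that the characteristic exponent satisfies ${\rm Re}\,\psi(\xi)\ge\log|\xi|\,(\log\log|\xi|)^{1+\eps}$ for large $\xi$. Fourier inversion gives $\sup p_t\le\exp\exp(Ct^{-1/(1+\eps)})$, and the log-log condition holds. This covers Brownian motion and every process that satisfies the order condition of \cite{Pi}.

\item Far fewer jumps are enough. Let $r_n=2^{-2^n}$, let $\mu_n$ be the uniform law on $\{jr_{n+1}:1\le j\le r_n/r_{n+1}\}$, and let $L$ be the driftless subordinator with $\nu=\sum_nn^2\mu_n$. This measure is purely atomic, and $\nu((r,\infty))=O((\log\log\frac1r)^3)$. The convolution of the $\mu_n$, $n\ge n_0$, is uniform on an interval of length $r_{n_0}$. For $n_0=\lceil t^{-2/3}\rceil$, the probability that some $n\ge n_0$ contributes no jump before time $t$ is at most $\sum_{n\ge n_0}e^{-tn^2}$, which tends to $0$ with $t$. Hence $L$ has the bound $1/r_{n_0}\le\exp\exp(Ct^{-2/3})$. Its densities are all unbounded, because $\Prob(L_t\le Ctn^2r_n)\ge\frac12e^{-tn^3}$.
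\end{enumerate}
\end{remarks}

We denote by $\KL(P|Q)$ the relative entropy and by $I(\zeta;Y)=\KL(P_{\zeta,Y}|P_\zeta\otimes P_Y)$ the mutual information. We use their elementary properties (see Gray \cite{Gr}): the chain rules, the data processing inequality, the inequality $I(\zeta;Y)\le\KL(P_{\zeta,Y}|P_\zeta\otimes Q)$ for every probability $Q$, and the concavity of $I(\zeta;Y)$ in the law of $\zeta$ when the conditional law of $Y$ is fixed. Data processing gives, for every event $E$,
\begin{equation}\label{eq:event}
P(E)\log\frac1{Q(E)}\le\KL(P|Q)+\log2 .
\end{equation}
For a probability $\mu$ on $\T^d$ we put $H(\mu)=\KL(\mu|\lambda)$, and we identify a density with its measure. The functional $H$ is nonnegative, convex and weakly lower semicontinuous, and it does not increase under convolution.

\begin{lemma}\label{le:local}
Consider equation (\ref{eq:main}) in $\R^d$ under (S).
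\begin{enumerate}
\item There is an equation on $\T^d$, satisfying (S) and with bounded jumps, whose solution coincides with $X$ on $[0,s]$, in an affine chart around $x$, with probability tending to one as $s\to0$, uniformly for initial points near $x$. If the blocks of $L$ have the bound $M$, so have those of the new noise. If (H) holds at $x$, the new equation satisfies (H) at every point.
\item Let $\mathcal N$ be a class of Borel sets that is stable under diffeomorphisms of $\R^d$. Suppose that $\sup_{N\in\mathcal N}\Prob(X_s\in N)\to0$ as $s\to0$. Then $\Prob(X_t\in N)=0$ for all $t>0$ and $N\in\mathcal N$.
\end{enumerate}
\end{lemma}

\pf 1. After an affine change of coordinates, $x=0$ and (H), if assumed, holds on $\{|y|\le1/4\}$. Multiply the nonconstant fields by a smooth function equal to one on that ball and supported in $\{|y|<1/3\}$. All the fields now live on $\T^d$. Add the fields $(1-\chi)\partial_1,\dots,(1-\chi)\partial_d$, driven by new independent Brownian motions, where $\chi$ is smooth, equal to one near $0$ and supported in $\{|y|<1/4\}$. Finally, remove from each $L^B$ the jumps larger than one. This changes the law of $L^B_t$ by $O(t)$ in total variation, so $M$ remains a bound. The two solutions agree until they leave a small ball or the noise makes a jump above a fixed size, and the assertions follow.

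2. Cut off the nonconstant fields outside the ball of radius $R$ around $x$, and call $X^R$ the solution. It agrees with $X$ up to a positive random time, so it satisfies the same assumption. By (F1), $X^R_t$ is the image of $X^R_s$ under an independent diffeomorphism. Thus $\Prob(X^R_t\in N)\le\sup_{N'\in\mathcal N}\Prob(X^R_s\in N')$ for all $s<t$, and the left side is zero. It remains to note that $\Prob(X^R_t\ne X_t)\to0$ as $R\to\infty$. \qed

\section{The dissipation functional}

In this section and the next one the equation lives on $\T^d$, it satisfies (S), the jumps of $L$ are bounded, and the blocks have a bound $M$.

\subsection{The Kaimanovich--Vershik inequality}

Fix a block $B$ and a random point $U$ of $\T^d$. The fields of the block commute, so $\varphi_z=\exp(\sum_{i\in B}z_iV_i)$ is an action of the group $\R^B$. For a random vector $\zeta$ in $\R^B$, independent of $U$, put
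$$\iota(\zeta)=I(\zeta;\varphi_\zeta(U)).$$
For translations, $\iota(\zeta)$ is the Shannon entropy gained by adding $\zeta$ to $U$, and its subadditivity is the inequality of \cite{KV}.

\begin{lemma}\label{le:KV}
If $U$, $\zeta$ and $\eta$ are independent, then
$$\max\{\iota(\zeta),\iota(\eta)\}\le\iota(\zeta+\eta)\le\iota(\eta)+\min\{\iota(\zeta),\,I(\zeta;\zeta+\eta)\}.$$
\end{lemma}

\pf Let $Y=\varphi_{\zeta+\eta}(U)$. Its conditional law given $(\zeta,\eta)$ depends only on the sum. Hence
$$\iota(\zeta+\eta)=I((\zeta,\eta);Y)=I(\zeta;Y)+I(\eta;Y\,|\,\zeta)=I(\zeta;Y)+\iota(\eta),$$
because, given $\zeta$, the point $Y$ is a bijective image of $\varphi_\eta(U)$. This and symmetry give the first inequality. Moreover $Y$ is obtained from $\varphi_\zeta(U)$, and also from $\zeta+\eta$, by an independent random map. So the second inequality follows by data processing. \qed

\subsection{Dissipation and information}

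By (S), the generator splits as $\cA=V_0+\sum_B\cA_B$, where $\cA_B$ is the generator of the process $\varphi_{L^B_t}(y)$.

\begin{definition}
For a smooth positive probability density $u$ on $\T^d$, the \emph{dissipation} of $u$ is
$$\cD(u)=\sum_B\cD_B(u),\qquad \cD_B(u)=C_0-\int(\cA_B^*u)\log u\,d\lambda ,$$
where the constant $C_0$ is fixed in the next proof.
\end{definition}

\begin{proposition}\label{pr:diss}
Let $U$ have a smooth positive density $u$. There are constants $C$ and $\delta_0$, independent of $u$, such that:
\begin{enumerate}
\item $\iota(L^B_\delta)\le\delta\,\cD_B(u)$ for all $\delta>0$. In particular $\cD_B(u)\ge0$.
\item For $s\le t$,
\begin{equation}\label{eq:diss}
H(u_t)+\int_s^t\cD(u_r)\,dr\le H(u_s)+C(t-s).
\end{equation}
\item For $\delta\le\delta_0$, $1\le i\le m$, and every random variable $\zeta\in[0,1]$ independent of $U$,
\begin{equation}\label{eq:cap}
I(\zeta;e^{\zeta V_i}U)\le C\big(\delta\,\cD(u)+\log M(\delta)\big).
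\end{equation}
\end{enumerate}
\end{proposition}

\pf 1. The law of $\varphi_z(U)$ has entropy $H(u)+j(z)$, where $j(z)=-\int u\log\det D\varphi_z\,d\lambda$. We have $j(0)=0$ and $\partial_ij(z)=-\int u\,({\rm div}\,V_i)\circ\varphi_z\,d\lambda$. So the first and second derivatives of $j$ are bounded, uniformly in $u$. Since the jumps are bounded, there is a constant $C_0$ with $|\E\,j(L^B_s)|\le C_0s$ for $s\le1$. If $v_s$ is the density of $\varphi_{L^B_s}(U)$, then
$$\iota(L^B_s)=H(u)+\E\,j(L^B_s)-H(v_s)\le s\,\cD_B(u)+o(s),$$
by (F2) applied to the block $B$ alone. Lemma \ref{le:KV} gives $\iota(L^B_\delta)\le n\,\iota(L^B_{\delta/n})$, and we let $n\to\infty$.

2. By (F2), $\frac d{dt}H(u_t)=\int(\cA^*u_t)\log u_t\,d\lambda$. The contribution of $V_0$ is $-\int u_t\,{\rm div}\,V_0\,d\lambda$, which is bounded, and the block $B$ contributes $C_0-\cD_B(u_t)$.

3. Let $i\in B$, and regard $\zeta$ as a vector on the $i$-th axis of $\R^B$. For small $\delta$, the restriction of $\min\{p_\delta,M(\delta)\}$ to $[-1,1]^B$ has mass at least $\kappa/2$. Let $\eta$ be an independent vector whose density is this restriction, normalized. That density is at most $2M(\delta)/\kappa$, and the law of $L^B_\delta$ dominates $\kappa/2$ times the law of $\eta$. By concavity and part 1, $\iota(\eta)\le2\delta\,\cD(u)/\kappa$. Taking for $Q$ the uniform law on $[-2,2]^B$, we also get
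$$I(\zeta;\zeta+\eta)\le\KL(P_{\zeta,\zeta+\eta}|P_\zeta\otimes Q)\le\log\big(4^m\cdot2M(\delta)/\kappa\big).$$
By Lemma \ref{le:KV}, $\iota(\zeta)\le\iota(\eta)+I(\zeta;\zeta+\eta)$, which proves (\ref{eq:cap}). \qed

Convolving with the heat kernel and using semicontinuity, we deduce from (\ref{eq:diss}) that
\begin{equation}\label{eq:mono}
H(\mu P_t)\le H(\mu)+Ct\qquad\text{for every probability }\mu .
\end{equation}
To start from a point $y$ we shall use the law $\mu_\rho$ of $y+\rho^2\xi$ modulo $\Z^d$, where $\xi$ is a standard Gaussian vector and $\rho<1$. Let $S_\rho$ be the $\rho$-neighbourhood of a compact set $S$. Since $\Phi_t$ is almost surely Lipschitz,
\begin{equation}\label{eq:thick}
H(\mu_\rho)\le2d\log(1/\rho)+C,\qquad\liminf_{\rho\to0}\mu_\rho P_t(S_\rho)\ge P_t(y,S).
\end{equation}
The following consequence, which needs no bracket condition, will be used for equation (\ref{eq:add}).

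\begin{corollary}\label{co:surface}
Let $f$ be a smooth function on $\T^d$ and $1\le i\le m$. From any initial point, the time that $X$ spends in $\{f=0,\ V_if\ne0\}$ during $[0,1]$ is almost surely zero.
\end{corollary}

\pf It suffices to consider a compact subset $S$ of that set. There is $r\in(0,1]$ such that, for small $\rho$, $|V_if|\ge c$ on every arc $\{e^{-sV_i}w:0\le s\le r\}$ that meets $S_\rho$. As $|f|\le C\rho$ on $S_\rho$, every such arc spends a time at most $C\rho$ in $S_\rho$.

Let $\zeta$ be uniform on $[0,r]$, let $U$ be independent of $\zeta$ with law $u_t=\mu_\rho P_t$, and put $Y=e^{\zeta V_i}U$. The event $\{e^{-\zeta V_i}Y\in S_\rho\}$ has probability $u_t(S_\rho)$ under the joint law of $(\zeta,Y)$, and at most $C\rho$ under the product of the marginals. By (\ref{eq:event}) and (\ref{eq:cap}),
$$u_t(S_\rho)\log\frac1{C\rho}\le C\big(\delta\,\cD(u_t)+\log M(\delta)\big).$$
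Integrate over $t\in[0,1]$, use (\ref{eq:diss}) and (\ref{eq:thick}), divide by $\log(1/\rho)$ and let $\rho\to0$. Fatou's lemma yields $\int_0^1P_t(y,S)\,dt\le C\delta$, and $\delta$ is arbitrarily small. \qed

\subsection{Absolute continuity via the functional $\cD$}

A \emph{scheme} is a deterministic list of $n$ steps. Each step is either a \emph{kick} $(i,r)$, with $1\le i\le m$ and $0<r\le1$, or a \emph{wait} of length $\tau>0$. The \emph{duration} of the scheme is the total length of its waits.

Under the \emph{reference law} $\Q$ we attach to the steps independent diffeomorphisms $g_1,\dots,g_n$. For a wait, $g_k$ is a copy of $\Phi_\tau$. For a kick, $g_k=e^{\theta_kV_i}$ with $\theta_k=\zeta_k-\zeta_k'$, where $\zeta_k$ and $\zeta'_k$ are independent and uniform on $[0,r]$. Given an independent initial point $U_0$, we set $U_k=g_k(U_{k-1})$.

\begin{definition}\label{def:spread}
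The equation is \emph{spreading} if there are integers $n,n_1\ge1$ with the following property. For every small $\eps>0$ there are a scheme with $n$ steps and duration at most $\eps$ and, for each wait $k$, a measurable set $\Gamma_k$ of pairs (point, diffeomorphism), such that
\begin{equation}\label{eq:P1}
\sum_{k\ {\rm wait}}\ \sup_y\Q\big((y,g_k)\notin\Gamma_k\big)\le\frac1{100},
\end{equation}
and such that the event $G=\{(U_{k-1},g_k)\in\Gamma_k\text{ for every wait }k\}$ satisfies
\begin{equation}\label{eq:P2}
\Q\big(G\cap\{U_n\in A\}\big)\le\eps^{1/4}+\eps^{-n_1}\lambda(A)
\end{equation}
for every initial point and every Borel set $A$.
\end{definition}

The next inequality is the core of the paper.

\begin{proposition}\label{pr:contract}
If the equation is spreading, there are constants $C_1,C_2,\delta_1$ such that, for every probability $\mu$ and every $\delta\le\delta_1$,
\begin{equation}\label{eq:contract}
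H(\mu P_{C_1\delta})\le\tfrac14H(\mu)+C_2\log M(\delta).
\end{equation}
\end{proposition}

\pf We first show that, for suitable constants $C_1$ and $C_3$, for $\delta\le\delta_1=\min\{\delta_0,1/C_1\}$ and for every probability density $u$,
\begin{equation}\label{eq:bounded}
u\le e^\ell\ \text{ and }\ \ell\ge C_3\log M(\delta)\quad\Longrightarrow\quad H(uP_{C_1\delta})\le\ell/8 .
\end{equation}
By convolution and semicontinuity we may take $u$ smooth and positive. Put $T=C_1\delta\le1$ and suppose that $H(u_T)>\ell/8$. Steps 1 to 3 lead to a contradiction; the constants in them do not depend on $C_1$.

\medskip
\noindent{\bf 1.} By (F2) applied to the constant density, $u_t\le Ce^\ell$ for $t\le1$. If $C_3$ is large, this and (\ref{eq:diss}) give $u_t\le e^{2\ell}$ and $H(u_t)\ge\ell/10$ for all $t\le T$. Let $A_t=\{u_t>e^{\ell/20}\}$. Since $H(u_t)\le\ell/20+2\ell\,u_t(A_t)$, we obtain
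\begin{equation}\label{eq:At}
\lambda(A_t)\le e^{-\ell/20},\qquad u_t(A_t)\ge1/40,\qquad t\le T.
\end{equation}

\noindent{\bf 2.} Take the scheme of Definition \ref{def:spread} with $\eps=e^{-\ell/(40n_1)}$. For large $C_3$ this $\eps$ is small enough, and $\eps\le\delta$ because $M(\delta)\ge1/\delta$. Let $s_k\le\delta$ be the total length of the waits among the first $k$ steps. Fix $t\in[0,T-\delta]$ and give $U_0$ the law $u_t$.

We define a second law $\Prob$ for the chain, under which $U_k$ has law $u_{t+s_k}$ for every $k$. The waits and the variables $\zeta_k$ are drawn as under $\Q$, independently of the past. At a kick $(i,r)$, put $Y_k=e^{\zeta_kV_i}U_{k-1}$ and let $\pi_k(w,\cdot)$ be the conditional law of $\zeta_k$ given $Y_k=w$. Given the past and $\zeta_k$, draw $\zeta_k'$ from $\pi_k(Y_k,\cdot)$. Then $(Y_k,\zeta_k')$ and $(Y_k,\zeta_k)$ have the same law. So $U_k=e^{-\zeta_k'V_i}Y_k$ has the law of $U_{k-1}$, as required.

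The laws $\Prob$ and $\Q$ differ only in the way the $\zeta'_k$ are drawn, and the mean relative entropy of $\pi_k(Y_k,\cdot)$ with respect to the uniform law is $I(\zeta_k;Y_k)$. By the chain rule and (\ref{eq:cap}),
\begin{equation}\label{eq:cost}
\KL(\Prob|\Q)=\sum_{k\ {\rm kick}}I(\zeta_k;Y_k)\le C\delta\sum_{k=1}^n\cD(u_{t+s_k})+C\log M(\delta).
\end{equation}

\noindent{\bf 3.} Let $E=G\cap\{U_n\in A_{t+s_n}\}$. Under $\Prob$ each wait is independent of the point where it starts, so (\ref{eq:P1}) gives $\Prob(G^c)\le1/100$. From (\ref{eq:At}) and (\ref{eq:P2}),
$$\Prob(E)\ge\frac1{100},\qquad\Q(E)\le2e^{-\ell/(160n_1)}.$$
By (\ref{eq:event}), $\KL(\Prob|\Q)\ge c\ell-C$. We now fix $C_3$ so large that (\ref{eq:cost}) implies
$$c'\ell\le\delta\sum_{k=1}^n\cD(u_{t+s_k}),\qquad0\le t\le T-\delta,$$
with a constant $c'>0$. By (\ref{eq:diss}), $\int_0^T\cD(u_t)\,dt\le\ell+C\le2\ell$. Integration in $t$ therefore gives $c'(C_1-1)\le2n$. This is false for $C_1=2+2n/c'$, and (\ref{eq:bounded}) is proved.

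\medskip
\noindent{\bf 4.} Let $\mu$ have finite entropy and density $u$. Put $E_0=\{u\le1\}$, $E_j=\{e^{j-1}<u\le e^j\}$ for $j\ge1$, and $m_j=\mu(E_j)$. If $m_j>0$, then (\ref{eq:bounded}) applies to $u\1_{E_j}/m_j$ with $\ell_j=j+\log(1/m_j)+C_3\log M(\delta)$. We have $\sum jm_j\le H(\mu)+2$, and by Jensen's inequality
$$\sum_jm_j\log(1/m_j)\le\sum_jjm_j+\log\sum_je^{-j}\le H(\mu)+3 .$$
By convexity, $H(\mu P_{C_1\delta})\le\frac18\sum m_j\ell_j\le\frac18\big(2H(\mu)+5+C_3\log M(\delta)\big)$. \qed

\begin{proposition}\label{pr:criterion}
Assume that the equation is spreading, and let $t>0$.
\begin{enumerate}
\item If $M$ is nonincreasing and satisfies (\ref{eq:loglog}), then $\sup_yH(P_t(y,\cdot))<\infty$.
\item For any bound $M$, the measures $P_t(y,\cdot)$ vanish on Borel sets of packing dimension less than $d$.
\end{enumerate}
\end{proposition}

\pf 1. Put $t_k=2^{-k}+\lambda\{s\in(0,1]:\log M(s)>2^k\}$. By (\ref{eq:loglog}), $\sum_kt_k<\infty$, and by monotonicity $\log M(t_k)\le2^k$ for large $k$. For such $k$, (\ref{eq:contract}) shows that
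$$H(\mu)\le4C_22^k\quad\Longrightarrow\quad H(\mu P_{C_1t_k})\le4C_22^{k-1}.$$
Choose $k_0$ large, with $C_1\sum_{k>k_0}t_k\le t$. Any law of finite entropy is brought in this way below the level $4C_22^{k_0}$ by time $t$. By (\ref{eq:mono}), $H(\mu_\rho P_t)\le4C_22^{k_0}+Ct$. This bound depends neither on $\rho$ nor on $y$, and we let $\rho\to0$.

2. Apply (\ref{eq:contract}) $k$ times with $\delta=t/(C_1k)$, for $k$ large. We get $H(\mu_\rho P_t)\le4^{-k}H(\mu_\rho)+2C_2\log M(\delta)$. Since $k$ is arbitrary, $H(\mu_\rho P_t)=o(\log(1/\rho))$. If $S$ is a compact set of upper box dimension less than $d$, then $\lambda(S_\rho)\le\rho^c$ for small $\rho$, and (\ref{eq:event}) and (\ref{eq:thick}) give $P_t(y,S)=0$. Every set of packing dimension less than $d$ is covered by countably many such sets $S$. \qed

\section{Schemes of kicks and waits and their Jacobians}

We now show that the bracket condition makes the equation spreading. Give the weight $1$ to $V_1,\dots,V_m$ and the weight $3$ to $V_0$, and let $\cW_q$ be the finite set of brackets in $\cW$ of total weight at most $q$. If (H) holds at every point of $\T^d$, then by compactness there is $q_0$ such that
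\begin{equation}\label{eq:unif}
\max_{W\in\cW_{q_0}}|p\cdot W(y)|\ge c|p|,\qquad y\in\T^d,\ p\in\R^d .
\end{equation}

We begin with the effect of a wait. Let $\Gamma(\tau)$ be the set of pairs $(y,g)$ such that $Dg$, $(Dg)^{-1}$ and $D^2g$ are bounded by $2$ on $\T^d$ and, for every $W\in\cW_{q_0}$, the following inequalities hold at the point $y$:
\begin{gather}
|g^*W-W|\le\tau^{1/3},\label{eq:w1}\\
\Big|g^*W-W-\tau[V_0,W]-\sum_{i=1}^m\alpha_i[V_i,W]-\sum_{i,j=1}^m\alpha_{ij}[V_i,[V_j,W]]\Big|\le\tau^{4/3},\label{eq:w2}
\end{gather}
for some numbers $\alpha_i,\alpha_{ij}\in[-1,1]$.

\begin{lemma}\label{le:wait}
As $\tau\to0$, $\ \sup_y\Prob\big((y,\Phi_\tau)\notin\Gamma(\tau)\big)\to0$.
\end{lemma}

\pf The bounds on the derivatives follow from (F1). For a smooth field $W$ let $Y^W_s=\Phi_s^*W(y)$. We use the chain rule and, at the jumps, the Taylor expansion of $(e^{V})^*W$ to second order, which is $W+[V,W]+\frac12[V,[V,W]]$. This gives
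\begin{equation}\label{eq:ito}
Y^W_s=W(y)+\int_0^sY_r^{[V_0,W]}dr+\sum_i\int_0^sY_{r-}^{[V_i,W]}dL^i_r+\frac12\sum_{i,j}\int_0^sY_{r-}^{[V_i,[V_j,W]]}d[L^i,L^j]_r+R_s ,
\end{equation}
with $|R_s|\le C\sup_{r\le s}\|D\Phi_r(y)^{-1}\|\sum_{r\le s}|\Delta L_r|^3$.

Say that a process $Y$ has order $\beta$ if the variables $\tau^{-\beta}\sup_{s\le\tau}|Y_s|$, for $\tau\le1$ and $y\in\T^d$, form a tight family. The process $L$ is a square integrable martingale plus a linear drift. Suppose that $Y$ is adapted, c\`adl\`ag and of order $\beta$. Stopping it when it exceeds a large multiple of $\tau^\beta$ and using Doob's inequality, we see that $\int Y_-dL^i$ has order $\beta+\frac12$. Also $\int Ydr$ and $\int Y_-d[L^i,L^j]$ have order $\beta+1$. Every $Y^W$ has order $0$, and $R$ has order $\frac32$ because $\sum|\Delta L|^3\le(\sum|\Delta L|^2)^{3/2}$.

By (\ref{eq:ito}), $Y^W-W(y)$ has order $\frac12$ for every $W$, which gives (\ref{eq:w1}). Inserting this in (\ref{eq:ito}), we find that $Y^W-W(y)-\sum_iL^i\,[V_i,W](y)$ has order $1$. A second insertion shows that the left side of (\ref{eq:w2}) has order $\frac32$ if $\alpha_i=L^i_\tau$ and $\alpha_{ij}=\int_0^\tau L^i_{r-}dL^j_r+\frac12[L^i,L^j]_\tau$. These coefficients tend to zero with $\tau$. \qed

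Given $\eps>0$, put $\eps_{q_0}=\eps$ and $\eps_{q-1}=\eps_q^{12}$. Define schemes $\Pi_1,\dots,\Pi_{q_0}$ by $\Pi_1=\big((1,\eps_1),\dots,(m,\eps_1)\big)$ and
$$\Pi_q=\big(\Pi_{q-1},\ (1,\eps_q),\ \Pi_{q-1},\ (2,\eps_q),\ \dots,\ (m,\eps_q),\ \Pi_{q-1},\ \text{wait of length }\eps_q^3,\ \Pi_{q-1}\big).$$
Our scheme consists of $d$ consecutive copies of $\Pi_{q_0}$, which we call \emph{rounds}. Its number $n$ of steps does not depend on $\eps$. For a wait $k$ of length $\tau$ we take $\Gamma_k=\Gamma(\tau)$.

\begin{proposition}\label{pr:spread}
If (H) holds at every point of $\T^d$, the equation is spreading.
\end{proposition}

\pf For small $\eps$ the duration is at most $n\eps^3\le\eps$, and (\ref{eq:P1}) holds by Lemma \ref{le:wait}. We prove (\ref{eq:P2}) in four steps. Throughout, $\eps$ is small and the constants do not depend on it.

\medskip
\noindent{\bf 1.} Fix the initial point $y$ and let $\Psi_k=g_k\circ\dots\circ g_1$. On $G$, the matrices $D\Psi_k$ and their inverses are bounded by a constant. If the step $k$ is a kick along $V_i$, then
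\begin{equation}\label{eq:jac}
\frac{\partial U_n}{\partial\theta_k}=D\Psi_n(y)\,v_k,\qquad\text{where }\ v_k=\Psi_k^*V_i(y).
\end{equation}
At the start of the $j$-th round choose, measurably in the past, a unit vector $\xi_j$ orthogonal to $v_{k_1},\dots,v_{k_{j-1}}$. At its end, let $k_j$ be the first kick of that round which maximizes $|\xi_j\cdot v_k|$. During the round write
$$F_k(W)=\xi_j\cdot\Psi_k^*W(y),\qquad S_k(q)=\max_{W\in\cW_q}|F_k(W)| .$$
Since $\Psi_k^*W(y)=D\Psi_{k-1}(y)^{-1}g_k^*W(U_{k-1})$, the following holds on $G$. By (\ref{eq:unif}), $S(q_0)\ge c\ge\eps^{1/3}$ at the start of each round. By (\ref{eq:w1}), each $F(W)$ with $W\in\cW_{q_0}$ varies by at most $C\eps_q$ during a copy of $\Pi_q$.

\medskip
\noindent{\bf 2.} Call a kick $k$, of type $(i,r)$, \emph{unlucky} if for some $W\in\cW_{q_0}$
$$|F_{k-1}([V_i,W])|\ge\tfrac12r^{1/3}\quad\text{and}\quad|F_{k-1}(W)+\theta_kF_{k-1}([V_i,W])|\le r^{5/3}.$$
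For each $W$ this confines $\theta_k$ to an interval of length at most $4r^{4/3}$, determined by the past. Under $\Q$, the variable $\theta_k$ is independent of the past and its density is at most $1/r$. So the probability that some kick is unlucky is at most $C\eps^{1/3}\le\eps^{1/4}$. Let $G'$ be the part of $G$ where no kick is unlucky.

\medskip
\noindent{\bf 3.} We claim that, on $G'$, if $S(q)\ge\eps_q^{1/3}$ at the start of a copy of $\Pi_q$, then this copy contains a kick $k$ with $|\xi_j\cdot v_k|\ge\eps_1^{1/2}$.

For $q=1$ this holds because $\eps_1^{1/3}-C\eps_1\ge\eps_1^{1/2}$. Let $q\ge2$ and $r=\eps_q$. By induction it is enough to find an inner copy of $\Pi_{q-1}$ at whose start $S(q-1)\ge\eps_{q-1}^{1/3}=r^4$. There is $W'\in\cW_q$ such that $|F(W')|\ge\frac12r^{1/3}$ during the whole copy of $\Pi_q$. If $W'\in\cW_{q-1}$, the first inner copy will do. Otherwise there are two cases.

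Suppose that $W'=[V_i,W]$ with $i\ge1$, so that $W\in\cW_{q-1}$. Let $k$ be the kick $(i,r)$. Taylor's formula gives $|F_k(W)-F_{k-1}(W)-\theta_kF_{k-1}(W')|\le Cr^2$. As the kick is not unlucky, $|F_k(W)|\ge r^{5/3}-Cr^2\ge r^4$. We take the inner copy that follows this kick.

Suppose that $W'=[V_0,W]$. By the choice of the weights, $W$ and all the brackets that carry a coefficient $\alpha$ in (\ref{eq:w2}) belong to $\cW_{q-1}$. If $k$ is the wait of length $r^3$, then (\ref{eq:w2}) gives
$$\tfrac12r^{10/3}\le r^3|F_{k-1}(W')|\le S_k(q-1)+C\,S_{k-1}(q-1)+Cr^4 .$$
Hence $S(q-1)\ge cr^{10/3}$ just after or just before the wait. In the first case we take the last inner copy. In the second case we take the one that precedes the wait, since at its start $S(q-1)\ge cr^{10/3}-Cr^{12}\ge r^4$. The claim is proved.

\medskip
\noindent{\bf 4.} By step 3, on $G'$ the distance from $v_{k_j}$ to the span of $v_{k_1},\dots,v_{k_{j-1}}$ is at least $\eps_1^{1/2}$ for every $j$. By (\ref{eq:jac}), there is then a set $\mathcal K$ of $d$ kicks such that
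\begin{equation}\label{eq:det}
\big|\det(\partial U_n/\partial\theta_k)_{k\in\mathcal K}\big|\ge c\,\eps_1^{d/2}\ge\sigma,\qquad\text{where }\sigma=\eps_1^d .
\end{equation}
Fix one of the at most $n^d$ possible sets $\mathcal K$, and condition on all the other steps. We may assume that the waits satisfy the derivative bounds in the definition of $\Gamma(\tau)$, for otherwise $G$ fails. Then $U_n$ is a function of $(\theta_k)_{k\in\mathcal K}\in[-1,1]^d$ whose first and second derivatives are bounded by a constant.

Cut $[-1,1]^d$ into $C\sigma^{-d}$ cubes of side $c\sigma$. At a point where (\ref{eq:det}) holds, the least singular value of the differential is at least a constant times $\sigma$. So, if $c$ is small, the function is injective on each cube containing such a point. By a change of variables, the set where (\ref{eq:det}) holds and $U_n\in A$ has measure at most $C\sigma^{-d-1}\lambda(A)$. The density of $(\theta_k)_{k\in\mathcal K}$ is at most $1/\sigma$. Summing over $\mathcal K$, we get $\Q(G'\cap\{U_n\in A\})\le C\sigma^{-d-2}\lambda(A)$. Since $\sigma$ is a fixed power of $\eps$, this and step 2 prove (\ref{eq:P2}). \qed

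\section{Absolute continuity for stochastic differential equations}

We return to $\R^d$ and to L\'evy processes with arbitrary jumps.

\subsection{An equation satisfying H\"ormander's condition}

\begin{theorem}\label{th:main}
Consider equation (\ref{eq:main}) under (S), and assume that (H) holds at the initial point $x$. Let $t>0$.
\begin{enumerate}
\item If every block $L^B$ satisfies the log-log condition, then $X_t$ has a density. Moreover, $P_tf$ is continuous at $x$ for every bounded Borel function $f$.
\item If it is only assumed that $L_s$ has a density for every $s>0$, then the law of $X_t$ vanishes on every Borel set of packing dimension less than $d$.
\end{enumerate}
\end{theorem}

\pf Let $\widetilde P_s$ be the transition function of the equation on the torus given by Lemma \ref{le:local}. This equation is spreading, by Proposition \ref{pr:spread}. Let $\mathcal N$ be the class of Borel null sets in the first case, and the class of Borel sets of packing dimension less than $d$ in the second. By Proposition \ref{pr:criterion}, the measures $\widetilde P_s(x,\cdot)$ do not charge such sets. So part 1 of Lemma \ref{le:local} shows that $\sup_{N\in\mathcal N}\Prob(X_s\in N)\to0$ as $s\to0$, and part 2 gives both assertions on the law of $X_t$.

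In the first case, the entropy bound makes the densities of $\widetilde P_s(y,\cdot)$, $y\in\T^d$, uniformly integrable. These measures depend weakly continuously on $y$, so $\widetilde P_s$ maps bounded Borel functions to continuous ones. Near $x$, the function $P_tf=P_s(P_{t-s}f)$ is the uniform limit, as $s\to0$, of the continuous functions $\widetilde P_s(P_{t-s}f)$, where $P_{t-s}f$ is read in the chart. \qed

\subsection{An equation with nondegenerate additive noise}

For equation (\ref{eq:add}) we combine Corollary \ref{co:surface} with the derivative with respect to the jump times, as computed in \cite{CP,NS,LSUV}, and with a zero--one law argument that is classical in Malliavin calculus. The point is that the drift is constant in the directions which this derivative does not reach.

\begin{theorem}\label{th:add}
Let $b$ be smooth, and let $L$ be a L\'evy process in $\R^d$ such that $L_t$ has a density for every $t>0$. Then the solution of (\ref{eq:add}) has a density for every $t>0$.
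\end{theorem}

\pf By Lemma \ref{le:local} it is enough to find a random time $T>0$ such that $\Prob(X_t\in N,\ t<T)=0$ for all $t>0$ and all null sets $N$. Thus we may assume that $b$ and its derivatives are bounded.

Let $\Sigma w$ be the Gaussian part of $L$, with $w$ a standard Brownian motion in $\R^d$. Let $E$ be the linear space of the vectors $\eta$ such that $\Sigma^T\eta=0$ and $\int(|\eta\cdot z|\wedge1)\,\nu(dz)<\infty$. Moving a constant drift from $L$ to $b$, we may assume that
\begin{equation}\label{eq:fv}
\eta\cdot L_t=\sum_{s\le t}\eta\cdot\Delta L_s,\qquad\eta\in E .
\end{equation}

\noindent{\bf 1.} Let $J_s=D\Phi_s(x)$, so that $\dot J_s=Db(X_s)J_s$. Let $R_t$ be the space spanned by the vectors $J_s^{-1}(b(X_s)-b(X_{s-}))$ and by the columns of $J_s^{-1}Db(X_s)\Sigma$, for $0<s<t$. These spaces increase with $t$. By Blumenthal's law, $R=\bigcap_{t>0}R_t$ is deterministic, and the stopping time $T=\inf\{t>0:R_t\ne R\}\wedge1$ is positive.

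Fix $\xi\perp R$ and put
$$p_s=(J_s^{-1})^T\xi,\qquad f(y,p)=p\cdot b(y),\qquad q_s=\nabla_yf(X_s,p_s)=Db(X_s)^Tp_s .$$
Then $\dot p_s=-q_s$. On $(0,T)$ we have $\Sigma^Tq_s=0$, and $f(X_s,p_s)$ has no jumps.

\medskip
\noindent{\bf 2.} We show that $f(X_s,p_s)=f(x,\xi)$ for $s<T$. The absence of jumps and Taylor's formula give $|q_{s-}\cdot\Delta L_s|\le C|\Delta L_s|^2$ for $s<T$. Hence $\sum_{s\le T}(|q_{s-}\cdot\Delta L_s|\wedge1)$ is almost surely finite, and so is its compensator $\int_0^T\!\int(|q_{s-}\cdot z|\wedge1)\,\nu(dz)\,ds$. Therefore $q_{s-}\in E$ for almost every $s<T$.

In It\^o's formula for $f(X_s,p_s)$ the two terms $\pm\,q_s\cdot b(X_s)\,ds$ cancel. For $t<T$ we are left with
$$f(X_t,p_t)-f(x,\xi)=\int_0^tq_{s-}\cdot dL_s-\sum_{s\le t}q_{s-}\cdot\Delta L_s+\frac12\,{\rm tr}\int_0^t\Sigma^TD_y^2f(X_s,p_s)\Sigma\,ds .$$
The first two terms cancel by (\ref{eq:fv}). The last integral is the quadratic covariation of $\Sigma^Tq$ with $w$, so it vanishes.

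\medskip
\noindent{\bf 3.} The pair $(X,p)$ solves an equation of type (\ref{eq:main}) in $\R^{2d}$, with one block and the constant fields $\partial/\partial y_i$. Its noise has a bound, by Remarks \ref{re:bound}. We transfer it to the torus by Lemma \ref{le:local} and apply Corollary \ref{co:surface} to a function equal to $f-f(x,\xi)$ near $(x,\xi)$. After replacing $T$ by a smaller positive time, step 2 gives $q_s=0$ for almost every $s<T$. Thus $p_s=\xi$ and $\xi\cdot b(X_s)=\xi\cdot b(x)$ for $s<T$.

Do this for a basis of $R^\perp$, and let $\pi$ be the orthogonal projection onto $R^\perp$. We obtain
\begin{equation}\label{eq:proj}
J_tR=R\quad\text{and}\quad\pi X_t=Y_t,\quad\text{for }t<T,\qquad\text{where }Y_t=\pi\big(x+tb(x)+L_t\big).
\end{equation}

\noindent{\bf 4.} Fix $t$ and a null set $N$. The variable $Y_t$ has a density on $R^\perp$. By Fubini's theorem, $N'=\{v\in R:Y_t+v\in N\}$ is almost surely a null subset of $R$ (it is empty if $R=\{0\}$).

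For $n\ge1$, let $\theta$ be the vector formed by the times in $[0,t]$ of the jumps larger than $1/n$ and by the first $n$ coefficients in the sine series of the bridge $w_s-sw_t/t$. Let $\mathcal G_n$ be generated by the remaining data: the number and sizes of those jumps, the smaller jumps, $w_t$, and the other coefficients. Given $\mathcal G_n$, the vector $\theta$ has a density, while $L_t$, and hence $N'$, are fixed.

By Gronwall's lemma, $X_t$ is a Lipschitz function of $\theta$. Delaying a jump from $s$ to $s+h$ changes $X_{s+h}$ by $h(b(X_{s-})-b(X_s))+o(h)$. So, by variation of constants, the partial derivatives of $X_t$ are the vectors $J_tJ_s^{-1}(b(X_{s-})-b(X_s))$, for the selected jump times $s$, and the columns of
$$J_t\int_0^tJ_s^{-1}Db(X_s)\Sigma\,\sin(k\pi s/t)\,ds,\qquad k\le n .$$
Let $G_n$ be the event that $t<T$ and that these derivatives span $R$. By (\ref{eq:proj}) and the completeness of the sine system, $\bigcup_nG_n=\{t<T\}$ almost surely.

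On $G_n\cap\{X_t\in N\}$, the Lipschitz map $\theta\mapsto X_t-\pi X_t\in R$ has a surjective differential and takes its value in $N'$. By the coarea formula, such $\theta$ form a null set. Hence $\Prob(G_n\cap\{X_t\in N\})=0$ for every $n$. \qed

\subsection{An elliptic equation without a density}

The fields of equation (\ref{eq:counter}) are $\partial_1$ and $a(y_1)\partial_2$. If $1\le a\le2$ and the processes $Z$ and $L$ are independent, the equation is uniformly elliptic and satisfies (S), and its It\^o and canonical forms coincide. We take for $Z$ the subordinator with $\E\,e^{-uZ_t}=e^{-t\sqrt u}$. The density of $Z_t$ is unimodal and at most $Ct^{-2}$.

In the construction each jump of $L$ carries random labels, which prescribe frequencies with which the jump resonates. Jumps with different labels share no frequency, and for this reason $L_t$ has a density. Multiplication by $a(X^1_s)$ changes the frequencies, and we supply so many of them that one becomes common to all the jumps.

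\begin{theorem}\label{th:counter}
There are a smooth periodic function $1\le a\le2$, a point $x$, a null set $S\subset\R$ and a real L\'evy process $L$, independent of $Z$, with the following properties. The process $L$ has a density at every positive time and has the bound $\exp\exp(C/t)$, and the solution of (\ref{eq:counter}) satisfies
$$\Prob(X^2_t\in S)\ge\tfrac12,\qquad0<t\le1 .$$
\end{theorem}

\pf We write $\|y\|$ for the distance from $y$ to $\Z$, and $\widehat\mu(\xi)=\int e^{-2\pi i\xi z}\mu(dz)$. The proof has six steps.

\medskip
\noindent{\bf 1.} {\it The cells.} For $\ell\ge1$ let $A_\ell=2^{6\ell}$ and $\rho_\ell=\rho\,2^{-14\ell}$, with $\rho\le1$ to be fixed. The \emph{cells} of level $\ell$ are the sets $[(k-1)/A_\ell,k/A_\ell)+\Z$, $1\le k\le A_\ell$. Let $O_\ell$ be the closed $\rho_\ell$-neighbourhood of $A_\ell^{-1}\Z$.

Take for a moment $x$ uniform on $[0,1]$. The mean time that $x+Z$ spends in $O_\ell+[0,\rho_\ell]$ during $[0,2]$ is at most $6A_\ell\rho_\ell$. By scaling, after hitting $O_\ell$ the process stays in that set for a time $\sqrt{\rho_\ell}$ with probability at least $\Prob(Z_1\le1)$. So $O_\ell$ is hit by time $1$ with probability at most $CA_\ell\sqrt{\rho_\ell}=C\sqrt\rho\,2^{-\ell}$. We can therefore fix $\rho$ and a deterministic $x$ such that the event
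$$G=\big\{x+Z_s\notin\textstyle\bigcup_\ell O_\ell\text{ for all }s\le1\big\}$$
has probability at least $1/2$. By unimodality, the density of $Z_t$ modulo one is at most $Ct^{-2}$ for $t\le1$. Hence
\begin{equation}\label{eq:coll}
\int_0^1\Prob(\|Z_t\|\le1/A_\ell)\,dt\le CA_\ell^{-1/2}=C\,2^{-3\ell}.
\end{equation}

\noindent{\bf 2.} {\it The parameters.} Choose $\Omega_\ell\subset\{0,1\}^{A_\ell}$ such that every pattern of zeros and ones on at most $2^{\ell+2}$ coordinates is realized by some $\omega\in\Omega_\ell$. We can have $|\Omega_\ell|\le\exp(C2^\ell)$. Indeed, with $J=2^{\ell+2}$, a sample of $n$ independent uniform words fails with probability at most $(2A_\ell)^J\exp(-n2^{-J})$.

Put $K_\ell=(8^\ell|\Omega_\ell|)^2$, $h_1=1/4$, and recursively
$$\gamma_\ell=\frac{h_\ell}{4(5K_\ell)^{A_\ell}},\qquad\Lambda_\ell=\frac{100K_\ell A_\ell}{\gamma_\ell h_\ell},\qquad\Xi_\ell=\Lambda_\ell^{|\Omega_\ell|+1},\qquad h_{\ell+1}=\Xi_\ell^{-2}.$$
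Then $h_{\ell+1}\le h_\ell^2$ and $\log(1/h_{\ell+1})\le\exp(C2^\ell)\log(1/h_\ell)$. Consequently
\begin{equation}\label{eq:growth}
\log\log(2/h_\ell)\le C2^\ell .
\end{equation}

\noindent{\bf 3.} {\it The function $a$.} To the $k$-th cell of level $\ell$ we attach a number $a_{\ell,k}$. It is obtained by adding some $\beta_{\ell,k}\in[0,h_\ell]$ to the number of the cell of level $\ell-1$ that contains it (to $1$, if $\ell=1$). We require that
\begin{equation}\label{eq:diss1}
\Big|\sum_kj_ka_{\ell,k}\Big|\ge\gamma_\ell\quad\text{for every nonzero integer vector $j$ with }\max_k|j_k|\le2K_\ell .
\end{equation}
This is possible, since for independent uniform $\beta_{\ell,k}$ it fails with probability at most $(5K_\ell)^{A_\ell}\,2\gamma_\ell/h_\ell=1/2$.

Let $\chi_{\ell,k}$ be a smooth periodic function with values in $[0,1]$, supported in the cell, equal to one on the part of the cell outside $O_\ell$, and with $p$-th derivative bounded by $C_p\rho_\ell^{-p}$. Set $a=1+\sum_{\ell,k}\beta_{\ell,k}\chi_{\ell,k}$. Since $h_\ell$ decays doubly exponentially, $a$ is smooth and $1\le a\le2$. If $y\notin\bigcup_{\ell'}O_{\ell'}$ lies in the $k$-th cell of level $\ell$, then
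\begin{equation}\label{eq:aapprox}
|a(y)-a_{\ell,k}|\le2h_{\ell+1}.
\end{equation}

\noindent{\bf 4.} {\it The process $L$.} Enumerate $\Omega_\ell$, and put $N_\omega=\Lambda_\ell^p$ for its $p$-th element $\omega$. An \emph{index} of level $\ell$ is a pair $\alpha=(\omega,k)$ with $\omega\in\Omega_\ell$ and $1\le k\le A_\ell$. Its frequency is $\vartheta_\alpha=N_\omega a_{\ell,k}$. For a finitely supported integer array $j=(j_\alpha)$ write $\langle j\rangle=\sum j_\alpha\vartheta_\alpha$. Suppose that $|j_\alpha|\le2K_{\ell'}$ on each level $\ell'$, and that $\ell$ is the highest level on which $j$ is not zero. Then
\begin{equation}\label{eq:diss2}
|\langle j\rangle|>2/h_\ell .
\end{equation}
Indeed, let the $p$-th element of $\Omega_\ell$ be the last one that occurs in $j$. By (\ref{eq:diss1}) it contributes, in absolute value, at least $\gamma_\ell\Lambda_\ell^p=100K_\ell A_\ell\Lambda_\ell^{p-1}/h_\ell$. The earlier elements contribute at most $8K_\ell A_\ell\Lambda_\ell^{p-1}$, and the lower levels at most $\frac12\sum_{\ell'<\ell}\Xi_{\ell'}\le1/h_\ell$.

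Let $\phi(z)=c\,z^{-4}\sin^4(\pi z/2)$, normalized to be a probability density. It has finite variance, and $\widehat\phi$ is supported in $[-1,1]$. Let $F_K(y)=\sum_{|j|<K}(1-|j|/K)e^{2\pi ijy}\ge0$ be the Fej\'er kernel. Given a level $\ell$ and a \emph{label} $\sigma\in\{0,1\}^\N$, call an index $\alpha=(\omega,k)$ of level $\ell'$ \emph{active} if $\ell'\ge\ell$ and $\omega_k=\sigma_{\ell'}$. Writing $K(\alpha)=K_{\ell'}$, consider the Riesz product
$$\mu_{\ell,\sigma}(dz)=h_\ell^{-1}\phi(z/h_\ell)\prod_{\alpha\ {\rm active}}F_{K(\alpha)}(\vartheta_\alpha z)\,dz .$$
The Fourier transforms of its partial products are the partial sums of
\begin{equation}\label{eq:fourier}
\sum_j\ \prod_\alpha\Big(1-\frac{|j_\alpha|}{K(\alpha)}\Big)\ \widehat\phi\big(h_\ell(\xi-\langle j\rangle)\big),
\end{equation}
where $j$ runs over the finitely supported arrays on active indices with $|j_\alpha|<K(\alpha)$. By (\ref{eq:diss2}) the terms have disjoint supports, and only finitely many of them meet a bounded set. So the partial products are probability densities, and they converge weakly to a probability $\mu_{\ell,\sigma}$ with transform (\ref{eq:fourier}).

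This transform equals $\widehat\phi(h_\ell\xi)$ near zero, so the second moment of $\mu_{\ell,\sigma}$ is $Ch_\ell^2$. It equals $1-1/K(\alpha)$ at $\vartheta_\alpha$ when $\alpha$ is active. Since $\|y\|^2\le1-\cos2\pi y$, we obtain
\begin{equation}\label{eq:reson}
\int|z|\,\mu_{\ell,\sigma}(dz)\le Ch_\ell,\qquad\int\|\vartheta_\alpha z\|\,\mu_{\ell,\sigma}(dz)\le K(\alpha)^{-1/2}\quad\text{for $\alpha$ active}.
\end{equation}
For each $\ell$, independently, let jumps of level $\ell$ occur at rate $2^\ell$. Each one receives a label $\sigma$ made of independent fair bits, and then a size with law $\mu_{\ell,\sigma}$. Let $L_t$ be the sum of the sizes up to time $t$. It converges absolutely because $\sum2^\ell h_\ell<\infty$.

\medskip
\noindent{\bf 5.} {\it The density of $L_t$.} Let $E_\ell$ be the event that, for every $\ell'\ge\ell$, the interval $[0,t]$ contains two jumps of level $\ell'$ with different bits $\sigma_{\ell'}$. Given the times, levels and labels, the Fourier transform of the law of $L_t$ is a product of functions (\ref{eq:fourier}). We claim that on $E_\ell$ it vanishes for $|\xi|>1/h_\ell$.

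Choose $\ell'\ge\ell$ with $1/h_{\ell'}<|\xi|\le1/h_{\ell'+1}$, and consider two such jumps of level $\ell'$. If neither factor vanishes at $\xi$, there are arrays $j$ and $j'$, one for each jump, with $\langle j\rangle$ and $\langle j'\rangle$ within $1/h_{\ell'}$ of $\xi$. They are not zero, and by (\ref{eq:diss2}) they involve no level above $\ell'$. On level $\ell'$ the two jumps have disjoint sets of active indices. Thus $j\ne j'$ and $|\langle j-j'\rangle|\le2/h_{\ell'}$, which contradicts (\ref{eq:diss2}).

Hence, on $E_\ell$, the conditional law of $L_t$ has a density bounded by $2/h_\ell$. Now
$$\Prob(E_\ell^c)\le2\sum_{\ell'\ge\ell}\exp(-2^{\ell'-1}t).$$
This tends to zero as $\ell\to\infty$, so $L_t$ has a density. For the least $\ell$ with $2^\ell\ge4/t$ it is at most $1/2$. By (\ref{eq:growth}), $\exp\exp(C/t)$ is a bound for $L$.

\medskip
\noindent{\bf 6.} {\it The singular set.} Let
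$$S_\ell=\bigcup_{\omega\in\Omega_\ell}\big\{y:\|N_\omega y\|\le2^{-\ell}/|\Omega_\ell|\big\},\qquad S=\limsup_\ell S_\ell .$$
The set $S_\ell$ has measure at most $C2^{-\ell}$ in each unit interval, so $S$ is null.

Let $G_\ell$ be the part of $G$ on which $[0,1]$ contains at most $2^{\ell+2}$ jumps of level at most $\ell$ and, at their times $s$, the points $x+Z_s$ lie in distinct cells $k(s)$ of level $\ell$. These jumps have total rate less than $2^{\ell+1}$. Chebyshev's inequality and (\ref{eq:coll}) give $\Prob(G\setminus G_\ell)\le C2^{-\ell}$.

On $G_\ell$ there is $\omega\in\Omega_\ell$ such that $\omega_{k(s)}$ is the bit $\sigma_\ell$ of the jump at $s$, for each of these jumps. In other words, the index $(\omega,k(s))$ is active for the jump at $s$. We choose $\omega$ as a function of $Z$ and of the times, levels and labels, so that the sizes keep their conditional laws. The processes $Z$ and $L$ have no common jump. By (\ref{eq:aapprox}), on $G_\ell$ and for $t\le1$,
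$$\|N_\omega X^2_t\|\le\sum_{{\rm level}\le\ell}\big\|\vartheta_{(\omega,k(s))}\Delta L_s\big\|+2\Xi_\ell h_{\ell+1}\sum_{{\rm level}\le\ell}|\Delta L_s|+2\Xi_\ell\sum_{{\rm level}>\ell}|\Delta L_s| ,$$
where the sums run over $s\le1$. Using (\ref{eq:reson}) and $\Xi_\ell h_{\ell+1}=1/\Xi_\ell\le K_\ell^{-1/2}$, we get
$$\E\big[\1_{G_\ell}\|N_\omega X^2_t\|\big]\le C2^\ell K_\ell^{-1/2}=C4^{-\ell}/|\Omega_\ell| .$$
By Markov's inequality, $\Prob(G\cap\{X^2_t\notin S_\ell\})\le C2^{-\ell}$. The Borel--Cantelli lemma shows that $X^2_t\in S$ almost surely on $G$. \qed

\begin{corollary}
Let $\gamma>0$. The following assertion is true if and only if $\gamma<1$: whenever equation (\ref{eq:main}) satisfies (S) and (H) and its blocks have the bound $\exp\exp(t^{-\gamma})$, the solution has a density at every positive time.
\end{corollary}

\pf For $\gamma<1$ apply Theorem \ref{th:main}. For $\gamma\ge1$, take $C\ge1$ in Theorem \ref{th:counter} and replace $(Z_t,L_t)$ by $(Z_{Ct},L_{Ct})$. Both coordinates now have the bound $\exp\exp(1/t)$, and the solution has no density for $t\le1/C$. \qed

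\begin{remark}
The canonical form of (\ref{eq:main}) cannot be replaced by the It\^o form, even for $dX_t=X_{t-}dL_t$, $X_0=1$. Let $r_k=2^{-5^k}$, let $\mu_k$ be uniform on $\{\exp(jr_k^3)-1:1\le j\le r_k^{-2}\}$, and let $L$ be the driftless subordinator with $\nu=\sum_kr_k^{-1/10}\mu_k$. The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $|\widehat\mu_k(\xi)|\le C/(|\xi|r_k)$ for $|\xi|\le cr_k^{-3}$. Van der Corput's inequality \cite[Theorem 2.2]{GK} gives $|\widehat\mu_k(\xi)|\le C(|\xi|r_k^6)^{1/2}+C(|\xi|r_k^2)^{-1/2}$. So, for large $k$, $|\widehat\mu_k|\le1/2$ on $C/r_k\le|\xi|\le cr_k^{-6}$, and these ranges overlap. Thus ${\rm Re}\,\psi(\xi)\ge c|\xi|^{1/60}$ for large $\xi$, and the log-log condition holds.

On the other hand, $\log X_t=\sum_{s\le t}\log(1+\Delta L_s)$ is the sum of an element of $r_k^3\Z$ and of a nonnegative term with mean $O(r_k^{9/2})$. Almost surely it lies within $r_k^4$ of $r_k^3\Z$ for all large $k$. So its law is singular.
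\end{remark}

\end{document}
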